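\documentclass[12pt]{article}
\usepackage{amsmath}
\def\N{{\cal N}}

\begin{document}

\title{\bf Axial Diffusion of Two-Component Mixtures in Rotating Drums
via the Momentum Balance of the Flowing Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The axial diffusion coefficient of a radially segregated mixture in a rotating
drum is derived from a continuum model whose inputs can all be measured in
axially uniform flows. To leading order in the thickness of the flowing layer,
an explicit formula is obtained for every composition and every fill level up to
one half. When the layer thickens as a power of the rotation speed, the
single-component coefficient is monotonic in the speed. The two-component
coefficient has exactly one minimum if the small particles raise the angle of
repose by more than an explicit amount. If they raise it by less, the coefficient
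changes sign at exactly one speed, above which bands grow. This instability
requires no difference in the angle of repose or in the bulk density.
\end{abstract}

\section{Introduction}

The time needed to blend two powders in a horizontal drum is set by their
transport along the axis. Since the work of Hogg et al.~\cite{HOGG} this
transport has been described by a diffusion coefficient, $D$, with time counted
in revolutions. Kohring~\cite{KOH} measured $D$ in particle simulations. For a
mixture of large smooth and small rough spheres he found that it first falls and
then rises with the rotation speed, in contrast to the coefficient of a single
component. He attributed this to a competition between axial and transverse
motion, but gave no formula.

Later studies have likewise measured the two-component coefficient~\cite{DURY} or
assumed a form for its dependence on concentration~\cite{CONC}. Theories of band
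formation require it to become negative. In the theory of Zik et al.~\cite{ZIK}
the segregating flux needs an S-shaped surface and vanishes for a straight one.
Aranson and Tsimring~\cite{AT} assume a flux of the steeper species towards larger
angles of repose and leave its amplitude as a parameter. The most recent
simulations, by D'Ortona et al.~\cite{RT}, trace bands to a Rayleigh--Taylor
instability of the densely packed mixed layer. Their parametric study leaves the
rotation speed to future work.

The present study calculates $D$ from the three-dimensional momentum equations.
Several of its ingredients are known. Saeman~\cite{SAEMAN} derived the axial flow
caused by a tilted surface. Dury and Ristow~\cite{DURY} noted that the excursions
caused by a varying angle of repose cancel, to a first approximation, between the
upper and lower halves of the slope. Elperin and Vikhansky~\cite{EV} treated the
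flow as a boundary layer and related the onset of bands to radial segregation.
Simulations of spherical tumblers and of end-wall flows have shown that a small
residual drift depends on depth, is linked to the surface topography, and can sort
a radially segregated bed~\cite{DRIFT}. What is added here is the residual drift
generated by the composition gradient itself. It yields an explicit $D$, its
dependence on the rotation speed, and a threshold for bands.

Section 2 states the model and section 3 contains the calculation. The formula and
its consequences are given in section 4, and section 5 summarizes them together
with their limitations. No simulations or experiments are reported.

\section{A Continuum Model for a Segregated Flowing Layer}

The model has four elements: 1) a thin flowing layer on a rigidly rotating bed,
2) Coulomb friction, 3) a core of small particles and 4) collisional diffusion.

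\subsection{The Flowing Layer}

A drum of radius $R$, at most half full, turns with angular speed $\omega$. The
free surface lies close to a chord of half-length $L$ at a distance
$b=\sqrt{R^2-L^2}$ from the axis. The chord is inclined at the dynamic angle of
repose, $\theta$. The origin is its midpoint, $x$ points down the slope, $y$ is the
upward normal and $z$ runs along the axis. The velocity is $(u,v,w)$. In the bed,
\begin{equation}
u=\omega(y-b),\qquad v=-\omega x,\qquad w=0 .
\label{eq:bed}
\end{equation}

Let $y=H(x)$ be the free surface and $\delta(x)$ the thickness of the layer. The
depth below the surface is $\zeta=H-y$ and the height above the bed is
$h=\delta-\zeta$. To leading order the flow is the usual one with a constant shear
rate $\Gamma$~\cite{LAYER}:
\begin{equation}
u=\Gamma h,\qquad \delta=\delta_0 s,\qquad s=\sqrt{1-\xi^2},\qquad
\xi=\frac{x}{L},\qquad \Gamma=\frac{\omega L^2}{\delta_0^2}.
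\label{eq:layer}
\end{equation}
Put $\lambda=h/\delta_0$ and $U=\Gamma\delta_0=\omega L^2/\delta_0$. The stream
function is $(\Gamma h^2+\omega x^2)/2$, so the streamlines are the semicircles
$\xi^2+\lambda^2={\rm const}$. Along them $dh/dt=-\omega x$. Hence
\begin{equation}
\frac{du}{dt}=-\frac{U^2x}{L^2},\qquad
\partial_xu=-\partial_yv=\Gamma(\delta_x-H_x).
\label{eq:uniform}
\end{equation}
Both quantities are independent of depth. For this reason the momentum equations
can be solved below at every depth, without a depth-averaging closure.

\subsection{Friction}

The material is incompressible and has a uniform bulk density $\rho$. Where it
flows, its stress is~\cite{COULOMB}
\begin{equation}
\sigma_{ij}=-P\delta_{ij}+2\eta E_{ij},\qquad
\eta\sqrt{2E_{ij}E_{ij}}=\mu P,\qquad \mu=\tan\theta ,
\label{eq:stress}
\end{equation}
where $P$ is the pressure and $E_{ij}$ the rate of strain. The stress vanishes at
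the free surface and the velocity is continuous at the bed. This law is
independent of rate and does not fix $\delta_0$, which is an input.

\subsection{Radial Segregation}

Component 1 has diameter $d_1$ and component 2 has diameter $d_2<d_1$. Radial
segregation takes only a few revolutions. In each cross-section component 2 is
therefore taken to fill the interior of one streamline,
\begin{equation}
\xi^2+\lambda^2<a,\qquad 0<a<1 .
\end{equation}
In the bed this core extends to the radius $r_c=\sqrt{b^2+aL^2}$ and subtends the
angle $\alpha=2\arccos(b/r_c)$. Its area, $A_c$, obeys
\begin{equation}
\frac{dA_c}{da}=\frac{\alpha L^2}{2}
\label{eq:area}
\end{equation}
to leading order. In a half-filled drum $\alpha=\pi$, and $a$ is the volume
fraction of component 2.

\subsection{Collisional Diffusion}

In the layer the local fraction $c$ of component 2 diffuses with the coefficient
$C_D\Gamma\,[(1-c)d_1+cd_2]^2$, where $C_D\approx0.04$~\cite{DIFF}. There is no
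diffusion in the bed. The segregation flux which maintains the core is normal to
the free surface. Only the following average will be needed:
\begin{equation}
d_*^2=\int_0^1[(1-c)d_1+cd_2]^2\,dc=\frac{d_1^2+d_1d_2+d_2^2}{3}.
\label{eq:dstar}
\end{equation}

\subsection{The Complete Model}

The composition acts on the flow through two functions, $\theta(a)$ and
$\delta_0(a,\omega)$. Their derivatives are written as
\begin{equation}
\theta'=\frac{d\theta}{da},\qquad
\chi=-\frac{\partial\ln\delta_0}{\partial a}.
\end{equation}
Thus $\theta'>0$ if the small particles steepen the slope, and $\chi>0$ if they make
the layer thinner and faster. Both can be measured in axially uniform states.

Let $J$ be the axial volume flux of component 2 and $\N=\omega t/2\pi$ the number
of revolutions. The diffusion coefficient is defined by
\begin{equation}
J=-\frac{\omega}{2\pi}\,D\,\frac{\partial A_c}{\partial z},
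\qquad\mbox{so that}\qquad
\frac{\partial A_c}{\partial\N}=
\frac{\partial}{\partial z}\Bigl(D\frac{\partial A_c}{\partial z}\Bigr).
\label{eq:defD}
\end{equation}
A small disturbance of wavenumber $k$ varies as $\exp(-Dk^2\N)$. For $D>0$, the
mean position of either component in a drum of length $\ell$ finally relaxes as
$\exp(-\pi^2D\N/\ell^2)$. This is the relation used to extract $D$ in~\cite{KOH}.

\subsection{A Note on the Approximation}

The composition varies slowly along the axis, and only terms linear in the axial
gradients are kept. Of the three numbers
\begin{equation}
\epsilon=\frac{\delta_0}{L},\qquad
\kappa=\frac{C_Dd_*^2}{\delta_0^2},\qquad
F=\frac{U^2}{g\delta_0},
\end{equation}
the first two are small and $F$ may be of order one. The flux is then a linear
combination of $a_z$, $\theta_z$ and $\delta_{0z}$, and each of the three
coefficients is calculated to its leading nonvanishing order. Those of $\theta_z$
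and $\delta_{0z}$ come from the mean flow, with diffusion correcting them only at
relative order $\kappa$.

This is a formal thin-layer expansion, and no convergence theorem is claimed. It
fails in the two corners $s=O(\epsilon)$, which carry only a fraction
$O(\epsilon^4)$ of the weight in the flux integrals. The consequences drawn from
the resulting formula involve no further expansion.

\section{Description of the Calculation}

\subsection{The Free Surface}

Consider first an axially uniform state, with $H=O(\delta_0)$. Up to relative
errors $O(\epsilon^2)$, eqs.~\ref{eq:uniform} and \ref{eq:stress} give
\begin{equation}
\sigma_{xy}=\eta\,\partial_yu=\mu P,\qquad
\sigma_{xx}+P=-(\sigma_{yy}+P)=2\mu P(\delta_x-H_x).
\end{equation}
With $P=\Pi(x)\zeta$, the $y$ and $x$ momentum equations through first order are
\begin{align}
0&=-\rho g\cos\theta+\mu\Pi H_x+\Pi\,[1+2\mu(\delta_x-H_x)],\\
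-\rho U^2x/L^2&=\rho g\sin\theta-\Pi H_x-\mu\Pi .
\end{align}
Neither contains the depth. The first gives
$\Pi=\rho g\cos\theta\,(1+\mu H_x-2\mu\delta_x)$. The second then becomes
$(1+\mu^2)H_x=2\mu^2\delta_x+U^2x/(gL^2\cos\theta)$, whence
\begin{equation}
H=H_0+2\delta_0\sin^2\!\theta\;s+\frac{U^2\cos\theta}{2g}\,\xi^2 .
\label{eq:H}
\end{equation}
The normal stresses raise the middle of the slope and inertia lowers it. Both
corrections are even in $x$. The constant $H_0$ measures the local fill level.

\subsection{The Axial Velocity}

Now let $\theta$, $\delta_0$ and $H_0$ vary with $z$, and fix the axes at one
station. At a neighboring station, where the angle is larger by $\varphi$, the flow
has slightly different parameters and is also rotated about the drum axis. Its own
coordinates are $\tilde x=x+\varphi(b-y)$ and $\tilde y=y+\varphi x$, and the
velocities are related by $u=\tilde u+\varphi\tilde v$ and
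$v=\tilde v-\varphi\tilde u$. Let $H_z$ denote the derivative of eq.~\ref{eq:H}
through its parameters. Since $U\propto1/\delta_0$ at fixed $\omega$,
\begin{equation}
H_z=H_{0z}+\theta_z\delta_0\Bigl(2\sin2\theta\;s-\frac F2\sin\theta\;\xi^2\Bigr)
+\delta_{0z}\bigl(2\sin^2\!\theta\;s-F\cos\theta\;\xi^2\bigr).
\label{eq:Hz}
\end{equation}

To first order in the gradients $\eta$ is unchanged, and the axial momentum
equation reads
\begin{equation}
\begin{gathered}
\rho\frac{dw}{dt}=\partial_x\sigma_{xz}+\partial_y\sigma_{yz}-\partial_zP,\\
\sigma_{xz}=\eta(\partial_xw+\partial_zu),\qquad
\sigma_{yz}=\eta(\partial_yw+\partial_zv).
\end{gathered}
\label{eq:zmom}
\end{equation}
Its largest terms are of order $\rho gL\theta_z$. They produce no net transport, so
all terms smaller by one factor $\epsilon$ must be kept.

At a fixed point $\partial_z\zeta=-x\theta_z+bH_x\theta_z+H_z$ through first order,
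and $\partial_z\Pi=-\mu\Pi\theta_z$ to leading order. Therefore
\begin{equation}
-\partial_zP=\Pi\,[\,x\theta_z+\mu\zeta\theta_z-H_z-bH_x\theta_z\,].
\label{eq:Pz}
\end{equation}
The stress $\sigma_{xz}$ and the derivative $\partial_zv$ are needed only to leading
order. The former is dominated by $\partial_zu=\Gamma x\theta_z$, so that
$\sigma_{xz}=\mu\Pi\zeta x\theta_z$. Thus
\begin{align}
\partial_x\sigma_{xz}&=\mu\Pi\theta_z(\zeta+xH_x),\label{eq:sxz}\\
\partial_zv&=\theta_z(x\,\partial_yv-u)
=-\Gamma\theta_z\,[\,h+x(\delta_x-H_x)\,].\label{eq:vz}
\end{align}

Let $W$ be the mean of $dw/dt$ over the material above a given point. Integrating
eq.~\ref{eq:zmom} downwards from the free surface gives
\begin{equation}
\sigma_{yz}=\Pi\zeta\,[\,x\theta_z+\mu\theta_z(\zeta+xH_x)-H_z-bH_x\theta_z\,]
-\rho\zeta W .
\end{equation}
Divide by $\eta=\mu\Pi\zeta/\partial_yu$ and subtract eq.~\ref{eq:vz}. The terms in
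$xH_x$ cancel and $\zeta+h=\delta$, which leaves
\begin{equation}
\partial_yw=\frac{x\theta_z}{\mu}\,\partial_yu+\Gamma\Bigl[\theta_z(x\delta)_x
-\frac{H_z+bH_x\theta_z}{\mu}-\frac{W}{g\sin\theta}\Bigr].
\label{eq:wy}
\end{equation}
In the first term $u$ is the true velocity, including any $O(\epsilon)$ correction
to eq.~\ref{eq:layer}.

To evaluate $W$ it suffices to use $w=x\theta_zu/\mu$. By eq.~\ref{eq:uniform},
$dw/dt=\theta_zU^2(\lambda^2-\xi^2)/\mu$. Averaging from $\lambda$ to $s$ gives
\begin{equation}
W=\frac{\theta_zU^2}{\mu}\Bigl[\frac{s^2+s\lambda+\lambda^2}{3}-\xi^2\Bigr].
\end{equation}
Eq.~\ref{eq:wy} can now be integrated upwards from the bed, where $w=0$ and, to the
order required, $u=-\omega b$. Using $(x\delta)_x=\delta_0(2s-1/s)$ and
eq.~\ref{eq:Hz},
\begin{equation}
w=\frac{\theta_z}{\mu}\,[\,xu+\omega bx-bH_xu\,]+\beta u,
\label{eq:w}
\end{equation}
where
\begin{align}
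\beta=\beta_0&-\theta_z\delta_0\Bigl(2\cos2\theta\;s+\frac1s\Bigr)
-\delta_{0z}\Bigl(\sin2\theta\;s-\frac{F\cos^2\theta}{\sin\theta}\,\xi^2\Bigr)
\nonumber\\
&-\theta_z\delta_0\,\frac{F\cos\theta}{\sin^2\theta}
\Bigl[\frac{s\lambda}{6}+\frac{\lambda^2}{9}
-\Bigl(\frac43+\frac{\sin^2\theta}{2}\Bigr)\xi^2\Bigr].
\label{eq:beta}
\end{align}
Here $\beta_0$ collects the terms which are constant over the cross-section, among
them $-H_{0z}/\mu$.

\subsection{The Fluxes}

The bracket in eq.~\ref{eq:w} transports nothing through first order. Its last two
terms are already of first order and are odd in $x$. For the first term, note that
the core material flowing down the layer at position $x$ must return through the
bed. By eq.~\ref{eq:bed}, its flux is
\begin{equation}
\int_{\rm core}u\,dy=\frac\omega2\,[\,r_c^2-x^2-(b+\delta-H)^2\,].
\end{equation}
This is even in $x$ through first order, so its product with $x$ integrates to zero.
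In particular, the unknown $O(\epsilon)$ corrections to eq.~\ref{eq:layer} drop out.

The flux carried by the mean flow is therefore
\begin{equation}
J_{\rm flow}=\frac23\,\omega L^3a^{3/2}\langle\beta\rangle_a,\qquad
\langle f\rangle_a=\frac{3}{2a^{3/2}}
\iint\limits_{\xi^2+\lambda^2<a,\ \lambda>0}f\,\lambda\,d\xi\,d\lambda .
\label{eq:Jflow}
\end{equation}
The flux of both components together is the same expression with $a=1$. The total
cross-sectional area changes only by $O(L\delta_0)$ when $A_c$ changes by $O(L^2)$.
In a closed drum, conservation of volume then makes the total flux smaller than $J$
by a factor $\epsilon$. The fill level thus adjusts until
\begin{equation}
\langle\beta\rangle_1=0,
\label{eq:zero}
\end{equation}
which fixes $\beta_0$.

The required averages follow on integrating over $\lambda$ and putting
$\xi=\sqrt a\,t$:
\begin{gather}
\langle\xi^2\rangle_a=\frac a5,\qquad
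\langle\lambda^2\rangle_a=\frac{2a}5,\qquad
\langle s\lambda\rangle_a=\frac{\sqrt a}{2}\int_{-1}^1(1-t^2)^{3/2}\sqrt{1-at^2}\,dt,
\label{eq:mom}\\
\langle s\rangle_a=\frac{3}{16a^{3/2}}
\Bigl[(4a-1)\arcsin\sqrt a+(1+2a)\sqrt{a(1-a)}\Bigr],\\
\langle 1/s\rangle_a=\frac{3}{4a^{3/2}}
\Bigl[(2a-1)\arcsin\sqrt a+\sqrt{a(1-a)}\Bigr].
\end{gather}
Because of eq.~\ref{eq:zero}, only their differences from the values at $a=1$ occur:
\begin{equation}
S_1=\langle s\rangle_a-\frac{9\pi}{32},\qquad
S_2=\frac{3\pi}{8}-\langle1/s\rangle_a,\qquad
S_3=\frac{8}{15}-\langle s\lambda\rangle_a .
\end{equation}
Eq.~\ref{eq:beta} then yields
\begin{equation}
\langle\beta\rangle_a=-\delta_{0z}(G_1+FG_2)+\theta_z\delta_0(G_3-FG_4),
\label{eq:betaavg}
\end{equation}
with
\begin{equation}
\begin{gathered}
G_1=S_1\sin2\theta,\qquad
G_2=\frac{(1-a)\cos^2\theta}{5\sin\theta},\qquad
G_3=S_2-2S_1\cos2\theta,\\
G_4=\frac{\cos\theta}{\sin^2\theta}
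\Bigl[(1-a)\Bigl(\frac29+\frac{\sin^2\theta}{10}\Bigr)-\frac{S_3}{6}\Bigr].
\end{gathered}
\label{eq:G}
\end{equation}

It remains to find the coefficient of $a_z$ at fixed $\theta$ and $\delta_0$. The
segregation flux then has no axial component. The diffusive flux density is
$-C_D\Gamma\,\partial_z\Psi(c)$, where $\Psi(c)$ is the integral in
eq.~\ref{eq:dstar} taken from $0$ to $c$. Now $\Psi=d_*^2$ in the core and $\Psi=0$
outside it, and the core occupies an area $\pi L\delta_0a/2$ of the layer. Hence
\begin{equation}
J_{\rm diff}=-\frac\pi2\,C_D\Gamma d_*^2L\delta_0\,a_z .
\label{eq:Jdiff}
\end{equation}

\section{Results and Discussion}

\subsection{The Diffusion Coefficient}

Insert $J=J_{\rm diff}+J_{\rm flow}$ into eq.~\ref{eq:defD}, using
eq.~\ref{eq:area}, $\theta_z=\theta'a_z$ and $\delta_{0z}=-\chi\delta_0a_z$. This
gives the main result:
\begin{equation}
\boxed{\;D=\frac{2\pi L}{\alpha}\Bigl\{\frac{\pi C_Dd_*^2}{\delta_0}
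-\frac43\,a^{3/2}\delta_0\bigl[\chi(G_1+FG_2)+\theta'(G_3-FG_4)\bigr]\Bigr\}.\;}
\label{eq:main}
\end{equation}
The first term is the random walk of the particles. The others describe a mean
flow in which the core moves one way along the axis and the surrounding shell moves
the other way. Some values of the $G_i$ are listed in table~\ref{tab:G}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|c|c|c}\hline\hline
$a$ & $G_1$ & $G_2$ & $G_3$ & $G_4$\\\hline
1/4 & 0.0695 & 0.292 & 0.0342 & 0.706\\
1/2 & 0.0485 & 0.194 & 0.0361 & 0.495\\
3/4 & 0.0257 & 0.097 & 0.0304 & 0.256\\\hline\hline
\end{tabular}
\caption{\small The coefficients of eq.~\ref{eq:G} for $\theta=25^\circ$.}
\label{tab:G}
\end{center}
\end{table}

{\em For every $0<a<1$, the coefficients $G_1$, $G_2$ and $G_4$ are positive. So is
$G_3$ if $\theta\ge20.1^\circ$.}

For $G_2$ this is evident. Next write $s=1-\sum_{j\ge1}e_j\xi^{2j}$, where $e_j>0$.
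Then $1/s=1+\sum(2j-1)e_j\xi^{2j}$. With $c_j=e_j\langle\xi^{2j}\rangle_1>0$,
\begin{equation}
S_1=\sum_{j\ge1}c_j(1-a^j),\qquad S_2=\sum_{j\ge1}(2j-1)\,c_j(1-a^j).
\end{equation}
Thus $G_1>0$. Both $2j-1$ and $1-a^j$ increase with $j$, so Chebyshev's sum
inequality gives
\begin{equation}
\frac{S_2}{S_1}\ge\frac{\sum(2j-1)c_j}{\sum c_j}
=\frac{3\pi/8-1}{1-9\pi/32}>1.529>2\cos40.2^\circ ,
\end{equation}
which settles $G_3$. Finally, $\sqrt{1-at^2}\ge\sqrt{1-t^2}$ in eq.~\ref{eq:mom}
implies $S_3\le\frac{8}{15}(1-\sqrt a)\le\frac8{15}(1-a)$. The bracket in $G_4$ is
therefore at least $\frac2{15}(1-a)$, and $G_4>0$.

These signs persist for a diffuse core. Any concentration which is constant on
streamlines and decreases outwards is a positive superposition of sharp cores, and
$J_{\rm flow}$ is linear in the concentration.

Eq.~\ref{eq:betaavg} also determines the coefficient of $\theta_z$, which is assumed
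positive in~\cite{AT}. It is proportional to $G_3-FG_4$. The core does move towards
the steeper region when the layer is slow, but inertia reverses this motion at
$F=G_3/G_4$. For $a=1/2$ and $\theta=25^\circ$ the reversal occurs at $F\approx0.07$.

\subsection{Dependence on the Rotation Speed}

Measured layer thicknesses are commonly fitted by powers of the speed~\cite{FELIX}.
Let $\delta_0\propto\omega^p$ with a fixed exponent $0<p<2/3$. A shear rate
independent of the speed corresponds to $p=1/2$.

For tagged particles of a single component, $\theta'=\chi=0$ and there is no mean
axial flow. The coefficient per revolution is then proportional to
$\Gamma\delta_0/\omega\propto\omega^{-p}$, which is monotonic.

For two components, $F\delta_0=U^2/g\propto\delta_0^{\,n}$ with $n=2/p-2>1$. At fixed
composition eq.~\ref{eq:main} takes the form
\begin{equation}
D=\frac{A}{\delta_0}+B\delta_0+C\delta_0^{\,n},\qquad A>0,
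\label{eq:ABC}
\end{equation}
with $A$, $B$ and $C$ independent of $\omega$. Here $B$ has the sign of
$-(\chi G_1+\theta'G_3)$, and $C$ has the sign of $\theta'-\theta'_*$, where
\begin{equation}
\theta'_*=\chi\,G_2/G_4 .
\label{eq:crit}
\end{equation}
Apart from the borderline $\theta'=\theta'_*$, there are two cases.

\smallskip
{\em 1) If $\theta'>\theta'_*$, then $D$ decreases with the speed to a single minimum
and increases thereafter. The minimum is negative if and only if}
\begin{equation}
-B>B_*=\frac{n+1}{n-1}\,A\Bigl[\frac{(n-1)C}{2A}\Bigr]^{2/(n+1)} .
\end{equation}

{\em 2) If $\theta'<\theta'_*$, there is exactly one speed $\omega_c$ at which $D=0$.
Long-wave disturbances decay below $\omega_c$ and grow above it.}
\smallskip

In the first case $dD/d\delta_0=-A\delta_0^{-2}+B+nC\delta_0^{n-1}$ increases strictly
from $-\infty$ to $+\infty$, so it has exactly one zero. Moreover,
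$D/\delta_0=A\delta_0^{-2}+B+C\delta_0^{n-1}$ is smallest when
$(n-1)C\delta_0^{n+1}=2A$, where it equals $B+B_*$. In the second case $C<0$, so
$D/\delta_0$ decreases strictly from $+\infty$ to $-\infty$. Since $\delta_0$ increases
with $\omega$, both statements follow.

The first case has the shape reported by Kohring, and eq.~\ref{eq:crit} says which
mixtures should show it. As an illustration, take a half-filled drum with $a=1/2$,
$\theta=25^\circ$ and $C_D=0.04$. The dimensional estimate
$\Gamma\propto\sqrt{g/\bar d}$, with $\bar d=(1-a)d_1+ad_2$, gives
$\chi=(d_1-d_2)/4\bar d$. For Kohring's size ratio of $1.5$ this is $\chi=0.1$, and
$\theta'_*=0.039$. A difference of a little over $2^\circ$ between the two angles of
repose is thus enough if $\theta$ is linear in $a$. With $\theta'=0.1$,
$\Gamma=0.3\sqrt{g/d_*}$ and $m=\delta_0/d_*\propto\sqrt\omega$,
\begin{equation}
\frac{D}{2Ld_*}=\frac{0.1257}{m}-0.00399\,m+0.001275\,m^2 .
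\end{equation}
This falls from $0.041$ at $m=3$ to $0.036$ at $m=4.3$, and rises to $0.065$ at $m=8$.

The example is not a fit to Kohring's data. His drum had a radius of only about seven
particle diameters, which is outside the thin-layer regime. His self-diffusion also
became faster with speed, whereas the present coefficient per revolution decreases.
The latter trend agrees with the experiments of McLaren et al.~\cite{MCL}, who found
a coefficient per unit time proportional to $\omega^{0.8}$.

\subsection{The Onset of Bands}

Let the components have the same angle of repose, $\theta'=0$, and let $\chi>0$. This
is the second case above. By eq.~\ref{eq:main}, {\em the uniform core is unstable to
long waves if and only if}
\begin{equation}
\Bigl(\frac{\delta_0}{d_*}\Bigr)^2>\frac{3\pi C_D}{4\chi a^{3/2}(G_1+FG_2)} .
\label{eq:band}
\end{equation}
For a size ratio of $2$ the estimate above gives $\chi=1/6$. With the same $a$,
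$\theta$ and $C_D$, the threshold is $\delta_0=5.7\,d_*$ for $F\to0$ and
$\delta_0=2.6\,d_*$ for $F=1$. Layers this thin are near the limit of a continuum
description, so these numbers are only indicative.

The mechanism can be read from eq.~\ref{eq:H}. Where small particles are in excess,
the layer is thinner and faster. Both changes lower the middle of the slope relative
to its ends. Material therefore flows into this region near the middle of the slope
and leaves it near the top and bottom. The core passes only through the middle, so
the inflow is richer in small particles than the outflow, and the excess grows.

Below $\omega_c$ the random walk wins and the same disturbance decays. This agrees
qualitatively with the reversible segregation observed by Hill and
Kakalios~\cite{HK}, in which bands formed at high speed disappear at low speed.

\section{Summary and Conclusions}

The two-component diffusion coefficient, previously measured or parametrized, has
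been derived from the momentum balance of a thin flowing layer. Eq.~\ref{eq:main}
gives its dependence on composition, fill level and rotation speed. The competition
between axial and transverse motion proposed in~\cite{KOH} takes the explicit form of
eq.~\ref{eq:ABC}. One inequality, between $\theta'$ and $\theta'_*$, decides whether
$D$ passes through a single minimum or changes sign at a single critical speed.

These conclusions belong to the model of section 2. It assumes a linear velocity
profile, a nearly flat surface, and one friction angle and one shear rate per
cross-section. It applies to continuous rolling, so a predicted minimum or zero can be
observed only if it lies in that range of speeds. The long-wave calculation does not
give the spacing of the bands or their final number. The bulk density is also uniform,
so the buoyancy mechanism of~\cite{RT} is absent. In a real mixture both mechanisms may
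act, and their relative size has not been determined here.

The theory can be tested without fitting any axial mixing data. The quantities
$\theta(a)$, $\delta_0(a,\omega)$ and $C_D$ can be taken from short periodic drums,
after which eq.~\ref{eq:main} predicts the growth or decay rate of a long composition
wave. The reversal of the core's drift at $F=G_3/G_4$ would be a particularly sharp test.

\end{document}
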